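\documentclass{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{subsection}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\O{{\mathcal O}}
\def\la{\langle}
\def\ra{\rangle}
\title{Solvability of the Riemann--Hilbert problem for biorthogonal polynomials in 2-matrix models with arbitrary contours}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The Riemann--Hilbert problem of Bertola, Eynard and Harnad for biorthogonal polynomials, with complex potentials of degrees $d_1+1$ and $d_2+1$, was derived for generic classes of integration contours. We treat every nonzero class. There is a constant $C$, depending only on $d_1$ and $d_2$, such that the problem is solvable for at least one of any $C$ consecutive matrix sizes $N$. For given potentials and all but countably many values of $\hbar$, one may take $C=d_1d_2$. This is optimal, and an example shows that exceptional values occur. For every $N$ the partial indices are at most $\lceil (d_1d_2-1)/(d_2+1)\rceil$ in absolute value, which is also optimal. The proofs use a Wronskian estimate, a non-archimedean absolute value on $\C$, and Hilbert's basis theorem.
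\end{abstract}

\section{Introduction}

In \cite{BEH}, Bertola, Eynard and Harnad derived a Riemann--Hilbert problem for the biorthogonal polynomials of the $2$-matrix model, whose weight on pairs of $N\times N$ matrices is
\[
\exp\Big(-\frac1\hbar\,{\rm tr}\big(V_1(M_1)+V_2(M_2)-M_1M_2\big)\Big).
\]
The potentials may be any complex polynomials, of degrees $d_1+1$ and $d_2+1$. The eigenvalues are then integrated over a linear combination $\varkappa\Gamma$ of products of contours, specified by a complex $d_1\times d_2$ matrix $\varkappa$. Up to a constant, the partition function is
\[
\Delta_N=\det\left[\int_{\varkappa\Gamma}x^iy^j\,{\rm e}^{-(V_1(x)+V_2(y)-xy)/\hbar}\,{\rm d}x\,{\rm d}y\right]_{0\le i,j<N},\qquad \Delta_0=1 .
\]
We call $N$ {\em regular} if $\Delta_N\ne0$. The main result of \cite{BEH} (Theorem 3.1 there) assumes that every $N$ is regular, which is a genericity condition on $\varkappa$. The condition holds for Hermitian matrices \cite{EM}. For complex contours it can fail at infinitely many $N$.

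Other formulations of the problem are due to Kapaev \cite{Kap} and to Kuijlaars and McLaughlin \cite{KM}. Bertola \cite{Be07} extended the construction to hard edges and to potentials with rational derivative, again for generic $\varkappa$. Bertola and Marchal \cite{BM} identified $\Delta_N$ with an isomonodromic tau function. Eynard \cite{Ey} showed that contour integrals of this kind give all solutions of the loop equations, from which one can deduce that $\Delta_N$ is a nonzero polynomial in $\varkappa$. These results do not say whether the problem is solvable for a {\em given} complex class $\varkappa$.

For $d_2=1$ the model reduces to a one-matrix model, and the answer is known. An orthogonal polynomial can satisfy at most $d_1-1$ excess orthogonality conditions (see \cite{BCG} for these degenerate polynomials). The Hankel structure turns this into a bound on the number of consecutive vanishing determinants. For $d_1,d_2\ge2$ there is no Hankel structure, and a bound on excess orthogonality does not give even one nonzero determinant. For instance, the permutation $\cdots\to4\to2\to0\to1\to3\to5\to\cdots$ moves no integer by more than $2$, yet all leading principal minors of its matrix vanish. We know of no earlier result showing that every $\varkappa\neq0$ has infinitely many regular integers.

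In this work we remove the genericity assumption. For all potentials and every $\varkappa\ne0$, the regular integers have gaps bounded by a constant that depends only on $d_1$ and $d_2$. For all but countably many $\hbar$ the optimal bound is $d_1d_2$, while for a certain pair of quintic potentials there is a gap of length at least $20$. At the integers that are not regular, the problem is solvable after a shift of its exponents at infinity, and we find the exact bound for this shift.

The arguments have classical models. The Wronskian estimate is of the type of Shidlovskii's lemma \cite{Sh}. Congruences and $p$-adic valuations have been used to show that Hankel determinants of automatic sequences and Mahler products are nonzero \cite{APWW,Han}. Here we use the divisibility of the $r$-th derivative by $r!$, which also underlies the theory of $p$-curvature \cite{Katz}. The quadratic recursion in Section \ref{uniform} is a two-variable analogue of the Riccati equation for associated orthogonal polynomials \cite{Mag}. Drawing a uniform bound from Hilbert's basis theorem is familiar from Bautin's work on limit cycles \cite{Bau}.

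The plan is the following. Section \ref{dets} studies the bimoment matrix: first its rectangular blocks, then the gaps between regular integers for given potentials, and then uniformity in the potentials. Section \ref{RH} translates these results to the Riemann--Hilbert problem and ends with the full statement, Theorem \ref{main}. Section \ref{summary} treats chains of matrices, and the Appendix contains the quintic example.

\section{Bimoment functionals and non-vanishing of their determinants}\label{dets}

\subsection{Contours, bimoments and integration by parts}

Fix $\hbar\in\C\setminus\{0\}$ and potentials
\[
V_1(x)=\sum_{K=1}^{d_1+1}\frac{u_K}Kx^K,\qquad V_2(y)=\sum_{J=1}^{d_2+1}\frac{v_J}Jy^J,
\]
with $u:=u_{d_1+1}\ne0$ and $v:=v_{d_2+1}\ne0$. Throughout,
\[
d:=d_1d_2>1,\qquad R:=\Z[u_1,\dots,u_{d_1+1},v_1,\dots,v_{d_2+1},\hbar,u^{-1},v^{-1}]\subset\C .
\]
Thus only the purely Gaussian model is excluded. Note that $\hbar^{-1}$ is not adjoined to $R$.

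Let $L_0,\dots,L_{d_1}$ be the rays on which $ux^{d_1+1}/\hbar>0$, numbered counterclockwise and oriented away from $0$. The wedge contours are $\Gamma_i^{(x)}=L_i-L_{i-1}$, $1\le i\le d_1$. The contours $\Gamma_j^{(y)}$, $1\le j\le d_2$, are defined in the same way from $V_2$. Put
\[
\la p,q\ra=\sum_{i,j}\varkappa^{i,j}\int_{\Gamma_i^{(x)}}\int_{\Gamma_j^{(y)}}p(x)q(y)\,{\rm e}^{-(V_1(x)+V_2(y)-xy)/\hbar}\,{\rm d}y\,{\rm d}x,
\qquad B_{ij}=\la x^i,y^j\ra .
\]
The integrals converge absolutely, since $d>1$ implies $|xy|=o(|x|^{d_1+1}+|y|^{d_2+1})$. The {\em $m\times n$ block} is the matrix $(B_{ij})_{0\le i<m,\,0\le j<n}$.

We use two operators on $\C[x]$ and one on $\C[y]$:
\[
Y=V_1'(x)-\hbar\partial_x,\qquad D=V_2'(Y)-x,\qquad X=V_2'(y)-\hbar\partial_y .
\]
Integration by parts gives the first two of the identities
\begin{equation}\label{adj}
\la Yp,q\ra=\la p,yq\ra,\qquad \la xp,q\ra=\la p,Xq\ra,\qquad \la Dp,q\ra=\hbar\la p,q'\ra ,
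\end{equation}
and the third follows from them. Moreover
\begin{equation}\label{comm}
[x,Y]=[Y,D]=\hbar .
\end{equation}
The operators $Y$, $X$, $D$ have coefficients in $R$ and raise degrees by exactly $d_1$, $d_2$, $d$. They multiply leading coefficients by $u$, $v$, $vu^{d_2}$ respectively, which are units of $R$. Every statement has a mirror image, obtained by exchanging $(x,V_1)$ with $(y,V_2)$.

The following lemma is essentially contained in \cite{Be03}.

\begin{lemma}\label{init}
Every $B_{ij}$ is a linear combination of $B_{00},\dots,B_{d-1,0}$ with coefficients in $R$ that do not depend on $\varkappa$. The maps $\varkappa\mapsto(B_{k0})_{k<d}$ and $\varkappa\mapsto(B_{ij})_{i<d_1,\,j<d_2}$ are linear isomorphisms onto $\C^d$.
\end{lemma}
{\bf Proof.} We have $B_{ij}=\la Y^jx^i,1\ra$ and $\la Dp,1\ra=0$. Every element of $R[x]$ is the sum of an element of $D\,R[x]$ and an element of $R[x]$ of degree $<d$. This proves the first claim.

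Suppose that all $B_{ij}$ vanish. Write $V_1+V_2-xy=V_1^0+V_2^0+H$, where $V_1^0$ and $V_2^0$ are the leading monomials. Since $H=o(|x|^{d_1+1}+|y|^{d_2+1})$, we may insert ${\rm e}^{H/\hbar}$ in the integrals and expand it term by term. Hence all bimoments of $\varkappa$ for the weight ${\rm e}^{-(V_1^0+V_2^0)/\hbar}$ vanish. These integrals factorize. With $\zeta={\rm e}^{2\pi{\rm i}/(d_1+1)}$,
\[
\int_{\Gamma_i^{(x)}}x^a{\rm e}^{-V_1^0/\hbar}\,{\rm d}x=c_a\,(1-\zeta^{-a-1})\,\zeta^{i(a+1)},\qquad c_a\neq0 .
\]
For $1\le i\le d_1$ and $0\le a<d_1$ this is an invertible matrix of Vandermonde type. The same holds in $y$, so $\varkappa=0$. The first map is therefore injective, hence bijective. So is the second, because the polynomials $Y^jx^i$ with $i<d_1$, $j<d_2$ have degrees $0,\dots,d-1$. Q.~E.~D.

\subsection{The rank of the rectangular blocks}

\begin{proposition}\label{rank}
Let $N\ge1$.
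\begin{enumerate}
\item[(a)] For every $\varkappa\ne0$, the $N\times(N+d-1)$ block and the $(N+d-1)\times N$ block have rank $N$.
\item[(b)] For some $\varkappa\ne0$ the $N\times(N+d-2)$ block has rank less than $N$. The same is true of the $(N+d-2)\times N$ block.
\end{enumerate}
\end{proposition}
{\bf Proof.} By symmetry it suffices to treat the blocks with $N$ rows. For (a), we show that a polynomial $p$ of degree $n\ge0$ cannot be orthogonal to all of $1,y,\dots,y^{n+d-1}$.

The polynomials $D^sx^k$, with $s\ge0$ and $0\le k<d$, have degrees $sd+k$ and so form a basis of $\C[x]$. Each polynomial $g$ is therefore uniquely of the form $\sum_{k<d}g_k(D)x^k$. Let $[g]\in\C[t]^d$ be the column with entries $g_k(t)$, and put
\[
M(t)=\big([p],[Yp],\dots,[Y^{d-1}p]\big).
\]
We claim that $\det M(t)$ has degree exactly $n$.

By (\ref{comm}), every polynomial in $Y$ and $D$ can be written as $\sum_k c_k(D)Y^k$. In a product, the degrees in $Y$ add and the leading coefficients multiply. Since $x=V_2'(Y)-D$,
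\[
x^aY^b=v^aY^{ad_2+b}+\sum_{k<ad_2+b}c_k(D)Y^k .
\]
For $0\le a<d_1$ and $0\le b<d_2$, the exponents $ad_2+b$ run through $0,\dots,d-1$. So $\det M$ is a nonzero constant times the determinant of the $d$ columns $[x^aY^bp]$.

The degrees $n+a+d_1b$ of the polynomials $x^aY^bp$ run through $n,\dots,n+d-1$, so there is one in each class modulo $d$. If $\deg g=sd+k$ with $0\le k<d$, then $t^{-s}[g]$ has a limit as $t\to\infty$, whose $k$-th entry is nonzero and whose later entries vanish. Suitably ordered, the $d$ limits form an invertible triangular matrix. The determinant thus has degree $\sum_{i=0}^{d-1}\lfloor(n+i)/d\rfloor=n$, as claimed.

Now consider the power series
\[
F_g(t)=\la g,{\rm e}^{ty/\hbar}\ra=\sum_{j\ge0}\frac{t^j}{\hbar^jj!}\la g,y^j\ra .
\]
By (\ref{adj}), $F_{Dg}=tF_g$ and $F_{Yg}=\hbar F_g'$. Hence $F_g=\varphi\,[g]$, where $\varphi$ is the row $(F_1,F_x,\dots,F_{x^{d-1}})$, and
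\[
\varphi M=\big(F_p,\hbar F_p',\dots,\hbar^{d-1}F_p^{(d-1)}\big).
\]
If $p$ were orthogonal to $y^j$ for all $j<n+d$, the right side would be $O(t^{n+1})$ at $t=0$. Multiplying by the adjugate of $M$ would give $(\det M)\,\varphi=O(t^{n+1})$. But $\varphi(0)\ne0$ by Lemma \ref{init}, and a polynomial of degree $n$ cannot vanish to order $n+1$. This proves (a).

For (b), regard the pair $(p,\varkappa)$, with $\deg p<N$, as a point of ${\mathbb P}^{N-1}\times{\mathbb P}^{d-1}$. This variety has dimension $N+d-2$. The $N+d-2$ equations $\la p,y^j\ra=0$, $j<N+d-2$, are linear in its Segre embedding, so they have a common solution. Q.~E.~D.

\medskip
It follows that the hypothesis of \cite{BEH} can always be met by a small perturbation. Part (a) below can also be deduced from \cite{Ey}.

\begin{corollary}
(a) For all potentials and all $N$, $\Delta_N$ is a nonzero polynomial in $\varkappa$.
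(b) Let $\varkappa\neq0$. For all but countably many $t\in\C$, every $N$ is regular for the potentials $V_1(x)$, $V_2(y)-ty$.
\end{corollary}
{\bf Proof.} (a) Otherwise the subvariety of ${\mathbb P}^{N-1}\times{\mathbb P}^{d-1}$ given by $\la p,y^j\ra=0$, $j<N$, would project onto ${\mathbb P}^{d-1}$ and have dimension at least $d-1$. On it the $d-1$ equations with $N\le j<N+d-1$ would have a common solution, contrary to Proposition \ref{rank}(a).

(b) The new determinant is a power of $\hbar$ times the Wronskian of the entire functions $F_1,F_x,\dots,F_{x^{N-1}}$. These are linearly independent by Proposition \ref{rank}(a). Q.~E.~D.

\subsection{Regular integers from a non-archimedean absolute value}

\begin{proposition}\label{gaps}
Let $r\ge1$ be an integer such that $r!\,\hbar^r$ is not invertible in $R$. Then for every $\varkappa\ne0$, any $rd$ consecutive positive integers include a regular one.
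\end{proposition}

Such an $r$ always exists. Indeed $R$ is a finitely generated ring, so its quotient by a maximal ideal is a finite field, and we may take for $r$ the characteristic of that field. If $\hbar$ is transcendental over ${\mathbb Q}(u_1,\dots,u_{d_1+1},v_1,\dots,v_{d_2+1})$, then $\hbar$ is not invertible in $R$ and we may take $r=1$.

\medskip\noindent
{\bf Proof.} We use two standard facts. A Noetherian local domain that is not a field is dominated by a discrete valuation ring \cite[7.1.7]{EGA}. A real-valued valuation of a field extends to a real-valued valuation of any larger field \cite[Ch.~VI]{Bou}. Apply them to the localization of $R$ at a maximal ideal containing $r!\,\hbar^r$. We obtain a non-archimedean absolute value $\|\cdot\|$ on $\C$ with
\[
R\subset\O:=\{a\in\C:\|a\|\le1\},\qquad \varepsilon:=\|r!\,\hbar^r\|<1 .
\]
Only algebraic relations among the bimoments are used from here on. By Lemma \ref{init} we may rescale $\varkappa$ so that all $B_{ij}$ lie in $\O$. For $m\ge0$ put
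\begin{align*}
I_m&=\{p\in\O[x]:\ \|\la p,q\ra\|\le\varepsilon^m\ \hbox{for all }q\in\O[y]\},\\
I'_m&=\{q\in\O[y]:\ \|\la p,q\ra\|\le\varepsilon^m\ \hbox{for all }p\in\O[x]\}.
\end{align*}
Since $X$ preserves $\O[y]$ and $Y$ preserves $\O[x]$, the identities (\ref{adj}) show that these are {\em ideals} of $\O[x]$ and $\O[y]$. They decrease with $m$, and $I_0=\O[x]$, $I_0'=\O[y]$.

{\em Step 1: monic elements.} We have $\la D^rp,q\ra=\hbar^r\la p,q^{(r)}\ra$, and $q^{(r)}\in r!\,\O[y]$ for $q\in\O[y]$. Hence $D^rI_m\subset I_{m+1}$. The operator $D^r$ raises degrees by $rd$ and multiplies leading coefficients by a unit. So each $I_m$ contains a monic polynomial, and the least degree $N_m$ of such a polynomial satisfies
\begin{equation}\label{steps}
N_0=0,\qquad N_m\le N_{m+1}\le N_m+rd .
\end{equation}
Define $N'_m$ in the same way from $I'_m$.

{\em Step 2: if $p\in I_m$ has a coefficient of absolute value $1$, then $\deg p\ge N_m$.} Factor $p$ over $\C$ as
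\[
p=c\,p_0(x)\prod_j(1-\beta_jx),
\]
where $p_0$ is monic with roots in $\O$ and $\|\beta_j\|<1$. By Gauss's lemma $\|c\|=1$. Let $G\in I_m$ be monic. On the free $\O$-module $\O[x]/(G)$, multiplication by $1-\beta_jx$ has determinant in $1+\beta_j\O$, and so is invertible. Therefore $p_0\in(p,G)\subset I_m$, and $\deg p\ge\deg p_0\ge N_m$.

{\em Step 3: $N_m$ is regular.} Suppose that $p\neq0$ has degree $<N_m$ and is orthogonal to $y^j$ for all $j<N_m'$. Scale $p$ so that the largest absolute value of its coefficients is $1$. Let $\tilde G\in I'_m$ be monic of degree $N'_m$. Any $q\in\O[y]$ can be written as $q_1\tilde G+q_0$, with $q_1\in\O[y]$ and $\deg q_0<N_m'$. Then
\[
\|\la p,q\ra\|=\|\la p,q_1\tilde G\ra\|\le\varepsilon^m .
\]
So $p\in I_m$, contrary to Step 2. Thus the $N_m\times N_m'$ block has rank $N_m$. By symmetry it has rank $N'_m$. It is therefore square and invertible.

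{\em Step 4: $N_m\to\infty$.} Suppose that $N_m\le n$ for all $m$. By Proposition \ref{rank}, the first $n+1$ rows of $(B_{ij})$ contain a square submatrix of order $n+1$ with determinant $\delta\ne0$. Take a monic $p\in I_m$ of degree at most $n$. Its row of coefficients has an entry equal to $1$, and the product of this row with the submatrix has entries of absolute value at most $\varepsilon^m$. Cramer's rule gives $\|\delta\|\le\varepsilon^m$ for every $m$, which is impossible.

The $N_m$ thus form an unbounded sequence of regular integers satisfying (\ref{steps}). Q.~E.~D.

\subsection{A bound independent of the potentials}\label{uniform}

The least admissible $r$ in Proposition \ref{gaps} can be arbitrarily large. To remove the dependence on $r$, we show that the vanishing of the determinants following a regular $N$ is governed by a fixed number of parameters, through polynomials that do not depend on $N$.

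\begin{lemma}\label{universal}
There are an integer $\nu$ and polynomials $\Xi_1,\Xi_2,\ldots\in\C[\xi_1,\dots,\xi_\nu]$, depending only on $d_1$ and $d_2$, with the following property. For all $V_1,V_2,\hbar,\varkappa$ and every regular $N\ge0$, there is a point $\xi\in\C^\nu$ such that
\[
\Delta_{N+k}=\Delta_N\,\Xi_k(\xi)\qquad\hbox{for all }k\ge1 .
\]
\end{lemma}
{\bf Proof.} Let $U\subset\C[x]$ be the space of polynomials orthogonal to $1,\dots,y^{N-1}$. Let $U'\subset\C[y]$ be the space of those orthogonal to $1,\dots,x^{N-1}$. Since $N$ is regular, each is a complement of the polynomials of degree $<N$. Let $\Pi$ and $\Pi'$ be the corresponding projections onto $U$ and $U'$. They are adjoint to each other. Define
\[
Q=\Pi x,\quad P=\Pi Y\quad\hbox{on }U,\qquad\qquad P'=\Pi'y\quad\hbox{on }U'.
\]
Then $\la Pp,q\ra=\la p,P'q\ra$ for $p\in U$ and $q\in U'$.

The polynomials $e_a=Q^a\Pi x^N$ and $f_b=(P')^b\,\Pi'y^N$ are monic of degrees $N+a$ and $N+b$, and they form bases of $U$ and $U'$. With $S_{ab}=\la e_a,f_b\ra$, a unitriangular change of bases gives
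\begin{equation}\label{schur}
\Delta_{N+k}=\Delta_N\det(S_{ab})_{0\le a,b<k}.
\end{equation}
Comparing degrees, we have $Pe_0=\sum_{i=0}^{d_1}\alpha_ie_i$ with $\alpha_{d_1}=u$.

By (\ref{comm}), on $U$ we have
\[
[Q,P]=\hbar+E,\qquad E=\Pi Y(1-\Pi)x-\Pi x(1-\Pi)Y .
\]
The image of $1-\Pi$ consists of polynomials of degree $<N$, so the image of $E$ lies in the span of $e_0,\dots,e_{d_1-1}$. If $p\in U$ is orthogonal to $f_0,\dots,f_{d_2-1}$, it is orthogonal to $y^j$ for all $j<N+d_2$. By (\ref{adj}), $xp$ and $Yp$ then lie in $U$, and so $Ep=0$. Consequently there are constants $c_{ij}$ such that
\[
Ep=\sum_{i<d_1,\ j<d_2}c_{ij}\la p,f_j\ra\,e_i\qquad(p\in U).
\]
Apply the identity $Q^aP=PQ^a+\sum_{s=0}^{a-1}Q^s[Q,P]Q^{a-1-s}$ to $e_0$, and pair the result with $f_b$. This gives
\begin{equation}\label{rec}
\sum_{i=0}^{d_1}\alpha_iS_{a+i,b}=S_{a,b+1}+a\hbar S_{a-1,b}
+\sum_{s=0}^{a-1}\ \sum_{i<d_1,\ j<d_2}c_{ij}\,S_{s+i,b}\,S_{a-1-s,j}.
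\end{equation}

Give $S_{ab}$ the weight $(d_2+1)a+(d_1+1)b$. Every other $S$ occurring in (\ref{rec}) has smaller weight than $S_{a+d_1,b}$. For $S_{a,b+1}$ this is the inequality $d>1$. For $S_{a-1-s,j}$ it follows from $j<d_2$, and for the rest it is clear. So (\ref{rec}) expresses each $S_{ab}$ with $a\ge d_1$ through entries of smaller weight. Its mirror image, which has its own constants $\alpha_j'$ and $c'_{ij}$, does the same for $b\ge d_2$.

Use (\ref{rec}) when $a\ge d_1$, and its mirror image when $a<d_1$ and $b\ge d_2$. By induction on the weight, each $S_{ab}$ is a polynomial in the quantities
\[
\hbar,\ u^{-1},\ v^{-1},\ \alpha_i,\ \alpha'_j,\ c_{ij},\ c'_{ij},\ S_{ij}\qquad(i<d_1,\ j<d_2).
\]
This polynomial depends only on $a,b,d_1,d_2$. Take these quantities as the coordinates of $\xi$ and apply (\ref{schur}). Q.~E.~D.

\begin{proposition}\label{unif}
There is an integer $C=C(d_1,d_2)$ such that, for all $V_1,V_2,\hbar$ and every $\varkappa\ne0$, any $C$ consecutive positive integers include a regular one.
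\end{proposition}
{\bf Proof.} By Hilbert's basis theorem, the ideal generated by all the $\Xi_k$ is generated by $\Xi_1,\dots,\Xi_C$ for some $C\geq1$. Suppose that $N$ is regular and $\Delta_{N+1}=\dots=\Delta_{N+C}=0$. At the point $\xi$ of Lemma \ref{universal}, the polynomials $\Xi_1,\dots,\Xi_C$ vanish, and hence all the $\Xi_k$ do. Then no integer greater than $N$ is regular, contrary to Proposition \ref{gaps}. So every regular integer is followed by another within distance $C$. Since $0$ is regular, the claim follows. Q.~E.~D.

\section{Partial indices and the Riemann--Hilbert problem}\label{RH}

\subsection{Formulation for an arbitrary class of contours}

We state the problem in a form that does not presuppose the existence of biorthogonal polynomials. Let $\Theta$ be the $d_2\times d_2$ matrix of Fourier--Laplace transforms
\[
\Theta_{jk}(x)=\int_{\Gamma_j^{(y)}}y^k{\rm e}^{(xy-V_2(y))/\hbar}\,{\rm d}y,\qquad 1\le j\le d_2,\quad 0\le k<d_2 .
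\]
For $0\le\mu\le d_1$, let $J_\mu$ be the row with entries $\varkappa^{\mu,j}-\varkappa^{\mu+1,j}$, where $\varkappa^{0,j}=\varkappa^{d_1+1,j}=0$. On the ray $L_\mu$ put $w={\rm e}^{-V_1/\hbar}J_\mu\Theta$. Let $n_k$ be the number of integers in $[0,N)$ congruent to $k$ modulo $d_2$, and let
\[
\Lambda_N(x)={\rm diag}\big(x^{-N},x^{n_0},\dots,x^{n_{d_2-1}}\big).
\]
The {\em problem at level $N$} is to find a $(d_2+1)\times(d_2+1)$ matrix $Z(x)$ with the following properties.
\begin{enumerate}
\item[(i)] $Z$ is analytic off the rays $L_\mu$, is bounded near $0$, and has continuous boundary values $Z_+$ from the right and $Z_-$ from the left.
\item[(ii)] $Z_+=\begin{pmatrix}1&2\pi{\rm i}\,w\\0&{\bf 1}\end{pmatrix}Z_-$ on the rays.
\item[(iii)] $Z=\Lambda_N(x)\big({\bf 1}+O(1/x)\big)$ as $x\to\infty$.
\end{enumerate}
Up to constant normalizations, $Z$ is the inverse of the matrix in the formulation of \cite{KM}, stated for general $\varkappa$ in \cite[Theorem 2.1]{BM}. Its relation to the fundamental system of \cite{BEH} is given in Remark \ref{link}.

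A {\em vector solution} is a column of polynomial growth satisfying (i) and (ii). Put
\[
Z_0=\begin{pmatrix}1&\sum_\mu\int_{L_\mu}\frac{w(s)\,{\rm d}s}{x-s}\\0&{\bf 1}\end{pmatrix}.
\]
This matrix satisfies (ii). It is bounded at $0$ because $\sum_\mu J_\mu=0$. The entire function $\Theta$ has order at most $1+1/d_2<d_1+1$, so $w$ decays faster than any power in a sector around each ray. Rotating the rays slightly shows that $Z_0$ has an asymptotic expansion in powers of $1/x$, uniformly in $\arg x$.

By Liouville's theorem, the vector solutions are the columns
\[
z=Z_0\,(b,A_0,\dots,A_{d_2-1})^t
\]
with $b$ and the $A_k$ polynomials. Associate with $z$ the polynomial $q=\sum_kA_k(X)y^k$. Since $X$ raises degrees by exactly $d_2$, the map $(A_k)\mapsto q$ is a bijection onto $\C[y]$. For every integer $s$,
\begin{equation}\label{degs}
\deg A_k<n_k+s\ \hbox{ for all }k\quad\Longleftrightarrow\quad\deg q<N+sd_2 ,
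\end{equation}
with the convention $\deg 0=-\infty$. By (\ref{adj}), the first entry of $z$ has the expansion
\begin{equation}\label{exp}
z_0\sim b(x)+\sum_{a\ge0}\la x^a,q\ra\,x^{-a-1}.
\end{equation}

\begin{remark}\label{link}\rm
If $Z$ solves the problem, then $\Phi={\rm diag}({\rm e}^{V_1/\hbar},\Theta)\,Z$ has the constant jumps $\left(\begin{smallmatrix}1&2\pi{\rm i}J_\mu\\0&{\bf 1}\end{smallmatrix}\right)$. These are the matrices $G_\mu$ of \cite{BEH}. The remaining Stokes matrices come from the factor $\Theta$, which involves neither $N$ nor $\varkappa$. For $N\ge1$, the columns of $\Phi$ consist of the Hilbert and Fourier--Laplace transforms of polynomials $q$ with $\deg q<N+d_2$ and $\la x^a,q\ra=0$ for $a<N-1$. When all integers are regular, this space of polynomials is spanned by the biorthogonal polynomials of degrees $N-1,\dots,N+d_2-1$. In that case $\Phi$ is the fundamental system of \cite[Theorem 3.1]{BEH}, up to a constant right factor.
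\end{remark}

\subsection{Partial indices and solvability}

We apply the usual Birkhoff reduction to $\Lambda_N^{-1}Z_0$, which has determinant $1$. Let $k_0,\dots,k_{d_2}$ be the degrees at infinity of its columns. If the leading coefficient vectors are dependent, the degree of one column can be lowered by adding a polynomial combination of the others. The determinant stays equal to $1$, so $\sum k_i\ge0$ at each stage, with equality exactly when the leading vectors are independent. The process therefore stops. It yields a matrix $Z$ satisfying (i), (ii) and
\begin{equation}\label{birk}
Z=\Lambda_N(x)\big(Z_\infty+O(1/x)\big)\,{\rm diag}(x^{k_0},\dots,x^{k_{d_2}}),\qquad\det Z_\infty\neq0,\quad\sum k_i=0 .
\end{equation}
Its columns are a basis of the vector solutions over $\C[x]$. The integers $k_i$ are the {\em partial indices} at level $N$.

For $s\in\Z$, let $h(s)$ be the dimension of the space of vector solutions with $\Lambda_N^{-1}z=O(x^{s-1})$. From (\ref{birk}),
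\begin{equation}\label{h1}
h(s)=\sum_i\max(0,s-k_i),
\end{equation}
so $h$ determines the partial indices up to order. From (\ref{degs}) and (\ref{exp}),
\begin{equation}\label{h2}
h(s)=\begin{cases}
\dim\{q:\ \deg q<N+sd_2,\ \ \la x^a,q\ra=0\hbox{ for }a<N-s\},& s\le N,\\
s(d_2+1),& s\ge N .
\end{cases}
\end{equation}

\begin{proposition}\label{indices}
The problem at level $N$ is solvable if and only if $N$ is regular, and the solution is then unique. For $\varkappa\neq0$ and every $N$,
\[
|k_i|\le\rho:=\Big\lceil\frac{d-1}{d_2+1}\Big\rceil .
\]
If $N\ge d$, each of the values $\rho$ and $-\rho$ is a partial index for some $\varkappa\ne0$.
\end{proposition}
{\bf Proof.} By (\ref{h2}), $N$ is regular exactly when $h(0)=0$. In that case all $k_i\ge0$ by (\ref{h1}), so they all vanish, and $ZZ_\infty^{-1}$ solves the problem. The columns of the difference of two solutions lie in the space of dimension $h(0)$, which gives uniqueness. Conversely, a solution $Z$ has determinant $1$. If $z$ is a vector solution with $\Lambda_N^{-1}z=O(1/x)$, then $Z^{-1}z$ is entire and tends to $0$. Hence $h(0)=0$.

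For the bounds, note that $\rho(d_2+1)\ge d-1$. If $\rho<N$, the $(N-\rho)\times(N+\rho d_2)$ block has independent rows by Proposition \ref{rank}(a). So $h(\rho)=\rho(d_2+1)$, and this also holds for $\rho\ge N$. Since $\sum_i(\rho-k_i)=\rho(d_2+1)$, formula (\ref{h1}) gives $k_i\le\rho$. Likewise the $(N+\rho)\times(N-\rho d_2)$ block has independent columns, if it has any. So $h(-\rho)=0$ and $k_i\ge-\rho$.

Finally let $N\ge d$ and $s=\rho-1$. Then $s(d_2+1)\le d-2$, and both $N-s$ and $N-sd_2$ are positive. By Proposition \ref{rank}(b), for some $\varkappa\ne0$ the $(N-s)\times(N+sd_2)$ block has dependent rows. For this $\varkappa$ we have $h(s)>s(d_2+1)$, so some $k_i$ equals $\rho$. Similarly, for some $\varkappa\ne0$ the $(N+s)\times(N-sd_2)$ block has dependent columns. Then $h(-s)>0$, so some $k_i$ equals $-\rho$. Q.~E.~D.

\medskip
Each $\Delta_N$ with $N\ge1$ is a homogeneous polynomial of positive degree in the $d$ entries of $\varkappa$. Any $d-1$ of them therefore have a common zero $\varkappa\ne0$. Together with Propositions \ref{gaps}, \ref{unif} and \ref{indices} and the Appendix, this gives the main theorem.

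\begin{theorem}[Solvability of the Riemann--Hilbert problem]\label{main}
Let $d_1d_2>1$. There is an integer $C(d_1,d_2)$ such that the following hold for all complex potentials of degrees $d_1+1$ and $d_2+1$, all $\hbar\ne0$ and every $\varkappa\ne0$.
\begin{enumerate}
\item Among any $C(d_1,d_2)$ consecutive positive integers there is an $N$ for which $\Delta_N\ne0$ and the problem at level $N$ has a unique solution.
\item If $r\geq1$ and $r!\,\hbar^r$ is not invertible in $R$, then $C(d_1,d_2)$ may be replaced by $rd_1d_2$. In particular, for given potentials it may be replaced by $d_1d_2$ for all $\hbar$ outside a countable set that does not depend on $\varkappa$.
\item For every $N$, the jump problem (i), (ii) has a solution of the form (\ref{birk}) with $|k_i|\le\lceil(d_1d_2-1)/(d_2+1)\rceil$.
\end{enumerate}
The bound $d_1d_2$ in 2 and the bound in 3 cannot be lowered, for any choice of the potentials and $\hbar$. The countable set in 2 can be nonempty, and $C(4,4)\ge20$.
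\end{theorem}

\section{Summary and comments on multi-matrix models}\label{summary}

Theorem \ref{main} shows that the Riemann--Hilbert description of \cite{BEH} applies to every nonzero class of contours, along a sequence of sizes with bounded gaps. The constant $C(d_1,d_2)$ comes from Hilbert's basis theorem. We have no explicit upper bound for it, and we do not know its least value when $d_1,d_2\ge2$. The explicit bounds are those of part 2.

Propositions \ref{rank} and \ref{gaps} also hold for a chain of $n\ge2$ matrices. Take potentials with $d_l=\deg V_l'\ge2$ and the weight
\[
\exp\Big(-\frac1\hbar\Big(\sum_{l=1}^nV_l(x_l)-\sum_{l=1}^{n-1}x_lx_{l+1}\Big)\Big).
\]
Let $\varkappa$ be a combination of the $d=d_1\cdots d_n$ products of wedge contours, and let $\la p,q\ra$ be the integral of $p(x_1)q(x_n)$. The ring $R$ is now generated by $\hbar$, the coefficients of the $V_l'$ and the inverses of their leading coefficients. On $\C[x]$ define
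\[
X_0=\hbar\partial_x,\qquad X_1=x,\qquad X_{l+1}=V_l'(X_l)-X_{l-1}\quad(1\le l\le n).
\]
The properties used in the two proofs are recovered as follows.
\begin{enumerate}
\item Induction on $l$, with integration by parts, shows that inserting a factor $x_l$ in the integral of $p(x_1)g(x_l,\dots,x_n)$ amounts to replacing $p$ by $X_lp$. Hence (\ref{adj}) holds with $Y=X_n$, $D=X_{n+1}$ and with $X$ defined from the reversed chain. Also $[Y,D]=[X_0,X_1]=\hbar$.
\item By the same rule, all moments are combinations of bimoments. So the proof of Lemma \ref{init} applies to the map $\varkappa\mapsto(B_{k0})_{k<d}$.
\item The operator $X_l$, $l\geq1$, raises degrees by $d_1\cdots d_{l-1}$ and multiplies leading coefficients by a unit of $R$. Solving the recursion downwards shows that, for $1\le l\le n$, it is a polynomial in $Y$ over $\C[D]$ of degree $d_{l+1}\cdots d_n$, with constant leading coefficient.
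\item The $d$ operators $X_1^{a_1}\cdots X_n^{a_n}$, $0\le a_l<d_l$, therefore raise degrees by $0,\dots,d-1$ and have degrees $0,\dots,d-1$ in $Y$. They replace the operators $x^aY^b$ in the proof of Proposition \ref{rank}.
\end{enumerate}
Thus, for every such chain and every $\varkappa\ne0$, any $rd$ consecutive sizes include one with nonzero partition function, and $r=1$ is admissible for all but countably many $\hbar$. We do not claim the analogue of Proposition \ref{unif} for $n>2$.

\appendix
\section{Appendix: Nineteen consecutive vanishing determinants}

\subsection{An example: $d_1=d_2=4$}

Take $\hbar=1$, $V_1=x^5/5$ and $V_2=y^5/(5T)$ with $T\ne0$. The identities (\ref{adj}) read
\begin{equation}\label{ex1}
B_{i+4,j}=iB_{i-1,j}+B_{i,j+1},\qquad B_{i,j+4}=T\,(jB_{i,j-1}+B_{i+1,j}).
\end{equation}
By Lemma \ref{init} there is a $\varkappa\neq0$ with $B_{21}=B_{32}=1$ and $B_{ij}=0$ for all other $i,j\le3$.

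The recursions show that $B_{ij}=0$ unless $i-j\equiv1\pmod5$. Summing $i-j$ over a term of the determinant, we see that $\Delta_N=0$ unless $5$ divides $N$. Up to sign, $\Delta_{5m}$ is a product of five minors of order $m$. Each has its rows in one residue class modulo $5$ and its columns in the preceding class.

For $b_k=B_{k+1,k}$, the relations (\ref{ex1}) give
\[
b_{k+3}=T\big(b_k+2k\,b_{k-1}+k(k-1)\,b_{k-2}\big),
\]
so that $(b_0,\dots,b_6)=(0,1,1,0,T,5T,12T)$. The other entries we need follow from (\ref{ex1}) in the form
\[
B_{i+5,j}=(i+1)B_{ij}+B_{i+1,j+1},\qquad B_{i,j+5}=T\big((j+1)B_{ij}+B_{i+1,j+1}\big).
\]
The determinant $\Delta_5$ has the factor $B_{10}=0$. The determinant $\Delta_{10}$ has as a factor the minor with rows $2,7$ and columns $1,6$, which is
\[
\det\begin{pmatrix}1&3T\\4&12T\end{pmatrix}=0 .
\]
The determinant $\Delta_{15}$ has as a factor the minor with rows $3,8,13$ and columns $2,7,12$, which is
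\[
\det\begin{pmatrix}
1&3T&T^2(T+24)\\
4&T(T+12)&T^2(23T+96)\\
T+36&T(24T+108)&T^2(444T+864)
\end{pmatrix}=-T^5(T+15).
\]
Take $T=-15$, that is, $V_1=x^5/5$ and $V_2=-y^5/75$. Then
\[
\Delta_1=\Delta_2=\dots=\Delta_{19}=0 ,
\]
although $d_1d_2=16$. Hence $C(4,4)\ge20$, and $\hbar=1$ is an exceptional value for these potentials. Here $R=\Z[1/15]$, so Proposition \ref{gaps} applies with $r=2$ and bounds all gaps by $32$.

\end{document}
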